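\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\m}{\setminus}
\newcommand{\gr}{{\rm gr}^W}

\title[Trivial monodromy and weights]{Trivial monodromy, weights, and the fibres of a map from a surface to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Parameswaran and Tib\u ar on maps with trivial monodromy and irreducible fibres, using two coefficients of the weight polynomial and the adjunction formula.
\end{abstract}
\maketitle

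\section{Introduction}\label{intro}

A polynomial $\bC^2\to\bC$ with irreducible fibres and trivial monodromy group is a coordinate. Dimca \cite{Di} obtained this with the help of Kaliman's work on reducible fibres \cite{Kal} and of the Abhyankar-Moh-Suzuki theorem. Parameswaran and Tib\u ar \cite{PT} found the form which the statement takes on a much larger class of surfaces.

Throughout, $f:X\to C$ is a surjective morphism from a smooth connected quasi-projective complex surface to a smooth affine curve. One calls $X$ \emph{$H^i$-pure} when $i$ is the only weight of $H^i(X)$. Suppose that $X$ is $H^2$- and $H^3$-pure, that the monodromy of $f$ is trivial and that its fibres are irreducible. Then \cite[Theorem 5.3]{PT} asserts that the fibres are all diffeomorphic, that $f$ is a locally trivial fibration if they are reduced, and that a multiple fibre forces the general one to be $\bC$, $\bC^*$ or an elliptic curve. Our purpose is to give a simpler proof of this result, which is Theorem \ref{t:main} below.

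The proof in \cite{PT} starts from Deligne's invariant cycle theorem and from a study of the horizontal components and the dual graph of the divisor at infinity. Local triviality is then obtained on a normal analytic surface, constructed by Grauert's contraction theorem. Multiple fibres are treated by a ramified Galois base change, followed by an analysis of the fibres of the normalised pull-back.

We replace all these steps by a count. The two lowest coefficients of the weight polynomial of $X$ show that, summed over the special fibres, there is no loss of genus and no loss of punctures. But no fibre can gain genus, by adjunction, and then no fibre can gain punctures, because the boundary of $X$ is connected. So both numbers are constant, and the three assertions are read off from the cases of equality.

The tools are known. The multiplicativity of the weight polynomial under trivial monodromy is due to Dimca and Lehrer \cite[Theorem 6.1]{DL}, see also \cite[\S 2]{CLMS}; we prove the easy case that we need. Applying adjunction to a fibre after contracting $(-1)$-curves is classical \cite{BPV}. The closest model for the count is the comparison of Euler characteristics of fibres by Suzuki \cite{Su} and Zaidenberg \cite[Lemma 3.2]{Za}, reproved by Gurjar \cite{Gu}. We do not use their results. The point here is to count the genus and the punctures separately, which is what purity allows and what makes the case of equality elementary.

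In \S\ref{s:weights} we compute the weight polynomial of $X$ from the fibres, and in \S\ref{s:pure} we extract the two counts. The proof is completed in \S\ref{s:main}. The independent \S\ref{s:bound} gives a short proof of the bound \cite[Theorem 4.1]{PT} on the number of reducible fibres, without any purity assumption. No result of \cite{PT} is used.

\section{Monodromy and the weight polynomial}\label{s:weights}

Assume from now on that $f$ is \emph{primitive}, i.e., that its general fibre $F$ is connected. This is automatic when the fibres are irreducible. Let $F$ have genus $g$ and $k\ge0$ punctures, and let $C$ have genus $h$ and $s\ge1$ punctures.

Extend $f$ to a morphism $\bar f:\bar X\to\bar C$ of smooth projective completions, with $b_2(\bar X)$ as small as possible, and put $D:=\bar X\m X$. We do not ask for normal crossings. By Castelnuovo's contraction criterion,
\begin{equation}\label{eq:minimal}
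\text{no $(-1)$-curve lies both in $D$ and in a fibre of $\bar f$.}
\end{equation}
We write $F_t$ for $f^{-1}(t)$ with its reduced structure, and $\bar F_t$ for the divisor $\bar f^*(t)$, which is connected by Stein factorisation. Let $H$ be the reduced sum of the \emph{horizontal} components of $D$, those which dominate $\bar C$. Then $H\cdot\bar F_t=k$ for all $t$.

Let $B$ be the set of $t\in C$ such that $\bar F_t$ is reduced, smooth and transverse to $H$, and $D\cap\bar F_t\subset H$. The set $C\m B$ is finite. Over $B$ we have $D=H$, and both $\bar f$ and $\bar f_{|H}$ are proper submersions. By Ehresmann's theorem for pairs, $U:=f^{-1}(B)\to B$ is a $C^\infty$ locally trivial fibration. The monodromy is \emph{trivial} if $\pi_1(B)$ acts trivially on $H^*(F)$. We use rational coefficients; the condition is the same with complex coefficients, or after removing finitely many points from $B$.

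We need only the formal properties of mixed Hodge structures \cite{De,PS}. They form an abelian category on which the functors $\gr_w$ are exact. Pull-backs, cup products, K\"unneth isomorphisms and the exact sequence in $H^*_c$ of a closed subvariety respect them. If $Y$ is smooth of dimension $d$, the weights of $H^i(Y)$ lie in $[i,2i]$, and $\gr_wH^i_c(Y)$ is dual to $\gr_{2d-w}H^{2d-i}(Y)$.

It follows that the \emph{weight polynomial}
\[
P(Y):=\sum_{i,w}(-1)^i\dim\gr_wH^i_c(Y)\,z^w
\]
is multiplicative on products, and that $P(Y)=P(Z)+P(Y\m Z)$ for a closed subvariety $Z\subset Y$. For instance,
\begin{equation}\label{eq:curves}
P(F)=z^2-2gz+1-k,\qquad P(C)=z^2-2hz+1-s.
\end{equation}

\begin{proposition}[cf.\ \cite{DL,CLMS}]\label{p:product}
If the monodromy of $f$ is trivial, then
\begin{equation}\label{eq:product}
P(X)=P(C)P(F)+\sum_{t\in C}\bigl(P(F_t)-P(F)\bigr).
\end{equation}
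\end{proposition}

\begin{proof}
The terms with $t\in B$ vanish, so by additivity it suffices to show that $P(U)=P(B)P(F)$. The affine curve $B$ has the homotopy type of a graph. Hence the Leray spectral sequence of $U\to B$ has two columns, and every invariant class on $F$ extends to $U$. Thus $H^*(U)\to H^*(F)$ is onto, and the Leray-Hirsch theorem gives exact sequences
\[
0\to H^1(B)\otimes H^{i-1}(F)\stackrel{\iota}{\longrightarrow}H^i(U)\to H^i(F)\to0,
\]
where $\iota(\beta\otimes u_{|F})=f^*\beta\cup u$. The map $\iota$ is a morphism of mixed Hodge structures, being induced by the cup product on a quotient of $H^1(B)\otimes H^{i-1}(U)$. So $\gr_wH^i(U)$ and $\gr_wH^i(B\times F)$ have the same dimension for all $i$ and $w$. By duality, $P(U)=P(B\times F)=P(B)P(F)$.
\end{proof}

\section{Genus and punctures of fibres on a pure surface}\label{s:pure}

Purity enters the proof only through the next lemma. Part (b) is also found in \cite[Lemma 3.3]{PT}.

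\begin{lemma}\label{l:pure}
Let $X$ be $H^2$- and $H^3$-pure. Then:
\begin{enumerate}
\item[(a)] $P(X)\equiv-b_3(X)\,z \pmod{z^2}$.
\item[(b)] $D$ is connected.
\item[(c)] If $k=0$, then $s=1$ and $b_3(X)\ge2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). We have $H^0_c(X)=0$. By duality, $H^1_c(X)$ is pure of weight $1$ and has dimension $b_3(X)$, the group $H^2_c(X)$ is pure of weight $2$, and $H^3_c(X)$ and $H^4_c(X)$ have weights $\ge2$.

\noindent
(b). In the exact sequence
\[
H^0(\bar X)\to H^0(D)\stackrel{\partial}{\longrightarrow}H^1_c(X)\to H^1(\bar X)\to H^1(D),
\]
the map $\partial$ goes from weight $0$ to weight $1$, so it is zero.

\noindent
(c). If $k=0$, then $D$ has no horizontal component. Being connected, it lies in a single fibre. As it contains the fibres over $\bar C\m C$, we get $s=1$. Moreover the $2h$-dimensional subspace $\bar f^*H^1(\bar C)$ of $H^1(\bar X)$ restricts to zero on $D$, so it lies in the image of $H^1_c(X)$.
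\end{proof}

When $F_t$ is irreducible, let $g_t$ be its geometric genus. When it is also smooth, let $k_t$ be its number of punctures.

\begin{proposition}\label{p:count}
Let $X$ be $H^2$- and $H^3$-pure, and let $f$ have trivial monodromy and irreducible fibres. Then:
\begin{enumerate}
\item[(a)] $\sum_{t\in C}(g_t-g)\ge0$.
\item[(b)] If all the curves $F_t$ are smooth, then $\sum_{t\in C}(k_t-k)\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $z$ in $P(F_t)$ is $-2g_t$, since deleting the singular points changes only the constant term. By \eqref{eq:curves} and Lemma \ref{l:pure}(a), the coefficients of $z$ in \eqref{eq:product} give
\begin{equation}\label{eq:genus}
2\sum_{t\in C}(g_t-g)=b_3(X)+2h(k-1)+2g(s-1).
\end{equation}
If all the $F_t$ are smooth, the constant terms give
\begin{equation}\label{eq:punctures}
\sum_{t\in C}(k_t-k)=(s-1)(k-1).
\end{equation}
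Both right-hand sides are non-negative: visibly if $k\ge1$, and by Lemma \ref{l:pure}(c) if $k=0$.
\end{proof}

\section{Counting reducible fibres}\label{s:bound}

Let $a_t$ be the number of irreducible components of $F_t$, and $\delta$ that of $H$. The latter counts the closed points at infinity of the generic fibre, so it is independent of the completion. Kaliman's bound $\delta-1$ for the number of reducible fibres on $\bC^2$ \cite{Kal} becomes $b_2(X)+\delta-1$ on an $H^2$- and $H^3$-pure surface \cite[Theorem 4.1]{PT}. The rank count familiar from the Shioda-Tate formula proves this for every $X$.

\begin{theorem}\label{t:bound}
If $f$ is primitive, then $\sum_{t\in C}(a_t-1)\le b_2(X)+\delta-1$.
\end{theorem}

\begin{proof}
The kernel of $H^2(\bar X)\to H^2(X)$ is the image of $H^2(\bar X,X)\simeq H_2(D)$, so it is spanned by the curves in $D$. If $V$ is the span of the non-horizontal ones, then $\dim H^2(\bar X)/V\le b_2(X)+\delta$.

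Discard one component of each $F_t$, and let $\Gamma_1,\dots,\Gamma_N$ be the closures of the remaining ones, where $N=\sum(a_t-1)$. Let $L$ be an ample class. It suffices to show that $L,\Gamma_1,\dots,\Gamma_N$ are independent modulo $V$.

A relation has the form $cL+[Z]=0$, where $Z$ is the sum of $\sum c_i\Gamma_i$ and a combination of non-horizontal curves in $D$. Intersecting with a general fibre gives $c=0$. For $t\in C$, the part $Z_t$ of $Z$ lying in $\bar F_t$ then satisfies $Z_t^2=Z\cdot Z_t=0$. By Zariski's lemma \cite[III.8.2]{BPV}, a $\bQ$-divisor of square zero supported in a connected fibre is a multiple of that fibre. Since $Z_t$ omits the discarded component, $Z_t=0$. Hence all $c_i$ vanish.
\end{proof}

\section{Irreducible fibres and local triviality}\label{s:main}

Standard examples show that each of the three curves in the theorem occurs together with a multiple fibre.

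\begin{example}
Let $G$ be $\bC^*$ or an elliptic curve, and let $\tau$ be a translation of $G$ of order two. On the quotient of $\bC\times G$ by $(x,y)\mapsto(-x,\tau y)$, the function $x^2$ has general fibre $G$ and one double fibre; for $G=\bC^*$ compare \cite[Remark 5.2]{PT}. On the $\bQ$-acyclic surface $\bP^2\m\{x_0x_2=x_1^2\}$, the function $x_0^2/(x_0x_2-x_1^2)$ has general fibre $\bC$ and one double fibre.
\end{example}

\begin{theorem}[{\cite[Theorem 5.3]{PT}}]\label{t:main}
Suppose that $X$ is $H^2$- and $H^3$-pure, that $f:X\to C$ has trivial monodromy, and that every fibre of $f$ is irreducible.
\begin{enumerate}
\item[(a)] Every curve $F_t$, $t\in C$, is smooth and diffeomorphic to $F$.
\item[(b)] The map $f$ is $C^\infty$ locally trivial at each $t\in C$ whose fibre is reduced. In particular, it is a locally trivial fibration if all fibres are reduced.
\item[(c)] If some fibre is not reduced, then $F$ is isomorphic to $\bC$, to $\bC^*$ or to an elliptic curve.
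\end{enumerate}
\end{theorem}

We first look at a single fibre, with no hypothesis on purity or monodromy. By a \emph{tree} we mean a curve with simple normal crossings whose dual graph, with one edge for each crossing, is a tree.

\begin{lemma}\label{l:fibre}
Let $F_t$ be irreducible, with closure $\Gamma$ in $\bar X$, and write $\bar F_t=m\Gamma+R$ with $R$ supported in $D$. Then $g_t\le g$. If $g_t=g$, then $\Gamma$ is smooth and one of the following holds:
\begin{enumerate}
\item[(i)] $m=1$ and $R=0$.
\item[(ii)] $m>1$, $R=0$ and $g=1$.
\item[(iii)] $m>1$, $g=0$, the support of $\bar F_t$ is a tree, and $\Gamma$ meets $R$ in one or two points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the canonical class. A component $E$ of a connected fibre has intersection number zero with the fibre. So $E^2=0$ if the fibre is irreducible, and $E^2<0$ otherwise. In the second case $K\cdot E=2p_a(E)-2-E^2$ is negative only if $E$ is a $(-1)$-curve. Thus $K\cdot R\ge0$ by \eqref{eq:minimal}. With $p:=p_a(\Gamma)$, adjunction gives
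\begin{equation}\label{eq:adjunction}
2g-2=K\cdot\bar F_t\ge m\,K\cdot\Gamma=m(2p-2-\Gamma^2),
\end{equation}
with equality if $R=0$. Recall that $p\ge g_t$, with equality exactly when $\Gamma$ is smooth.

Suppose that $p\ge1$. Then \eqref{eq:adjunction} yields
\[
2g-2\ \ge\ m(2p-2-\Gamma^2)\ \ge\ m(2p-2)\ \ge\ 2p-2\ \ge\ 2g_t-2.
\]
So $g_t\le g$. If $g_t=g$, equality holds throughout. Then $\Gamma$ is smooth, $\Gamma^2=0$ and hence $R=0$, and $(m-1)(g-1)=0$. This is (i) or (ii).

Suppose that $p=0$. Then $\Gamma\simeq\bP^1$ and $g_t=0\le g$. If $g=0$, then \eqref{eq:adjunction} reads $m(2+\Gamma^2)\ge2$. For $R=0$ this is an equality, so $m=1$ and (i) holds. For $R\ne0$ it forces $\Gamma^2=-1$ and $m\ge2$. In that case contract $\Gamma$, and go on contracting $(-1)$-curves in the fibre as long as it is reducible; there is always one, since the canonical class has degree $-2$ on the fibre. The final fibre is irreducible, hence a smooth $\bP^1$ by adjunction. So $\bar F_t$ arises from a smooth curve by successive blow-ups, of which $\Gamma$ is the last exceptional curve. Blowing up a point of a tree gives a tree, in which the new curve meets the rest in one or two points. This is (iii).
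\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a). By Lemma \ref{l:fibre} we have $g_t\le g$ for all $t\in C$, so Proposition \ref{p:count}(a) forces $g_t=g$. Thus every $F_t$ is smooth and falls under (i), (ii) or (iii).

Fix $t\in C$ and keep the notation of Lemma \ref{l:fibre}. The set $D_t:=D\cap\bar F_t$ is the union of the support of $R$ and of the $k_t$ punctures $\Gamma\m F_t$. Distinct punctures lie in distinct connected components of $D_t$. This is clear if $R=0$, and in case (iii) a connected part of $R$ through two points of $\Gamma$ would close a cycle in the tree. Moreover,
\begin{equation}\label{eq:meets}
\text{every connected component of $D_t$ meets $H$.}
\end{equation}
Indeed, $D\m H$ lies in finitely many fibres, so a component missing $H$ would be open and closed in $D$. But $D$ is connected by Lemma \ref{l:pure}(b), and it also contains the fibres over $\bar C\m C$. Therefore
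\[
k_t\ \le\ b_0(D_t)\ \le\ \#(H\cap\bar F_t)\ \le\ H\cdot\bar F_t\ =\ k.
\]
By Proposition \ref{p:count}(b), equality holds throughout, for every $t$. So $F_t$ is a smooth connected curve of genus $g$ with $k$ punctures, which proves (a). The equality $\#(H\cap\bar F_t)=H\cdot\bar F_t$ also shows that
\begin{equation}\label{eq:transverse}
\text{$H$ and $\bar F_t$ have intersection number $1$ at each common point.}
\end{equation}

\noindent
(b). If $m=1$ we are in case (i), so $\bar F_t$ is reduced and smooth. By \eqref{eq:transverse}, $H$ is smooth along $\bar F_t$ and transverse to it. The set $D_t$ is finite, hence contained in $H$ by \eqref{eq:meets}. Thus $t\in B$, and $f$ is locally trivial over $B$.

\smallskip
\noindent
(c). If $m>1$, then $H$ misses $\Gamma$ by \eqref{eq:transverse}. A puncture outside $R$ would be an isolated point of $D_t$, and so would lie on $H$ by \eqref{eq:meets}. Hence the punctures are exactly the points of $\Gamma\cap R$, and $k=k_t=\#(\Gamma\cap R)$. In case (ii) we get $g=1$ and $k=0$, so $F$ is an elliptic curve. In case (iii) we get $g=0$ and $k\in\{1,2\}$, so $F$ is $\bC$ or $\bC^*$.
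\end{proof}

\begin{remark}
Under the hypotheses of the theorem, the proof shows that the right-hand sides of \eqref{eq:genus} and \eqref{eq:punctures} vanish. Hence $k\ge1$ implies $b_3(X)=0$, $k\ge2$ implies $C\simeq\bC$, and $s\ge2$ implies $F\simeq\bC$. Restrictions of this kind, which in \cite[\S 3]{PT} precede the theorem, come out here as consequences.
\end{remark}

\end{document}
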